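\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\op}{\operatorname}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Unirationality of Kuga varieties over $\calA_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the fibre square of the universal principally polarized
abelian fourfold is unirational. It follows that a Kuga variety over
$\calA_g$ is unirational if and only if its Kodaira dimension is negative.
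\end{abstract}

\section{Introduction}

For $g,n\geq 1$ let $\calX_g^n$ be the $n$-fold Kuga variety over $\CC$. It
is the coarse moduli space of tuples $(A,x_1,\dots,x_n)$, where $A$ is a
principally polarized abelian variety of dimension $g$ and $x_i\in A$. Thus
$$
  \calX_g^n=\left(\op{Sp}(2g,\ZZ)\ltimes\ZZ^{2gn}\right)\backslash
  \left(\HH_g\times\CC^{gn}\right),
$$
and the general fibre of $\calX_g^n\to\calA_g$ is $A^n/\pm1$.

The Kodaira dimension of these varieties is known. Pluricanonical forms on
them come from Siegel modular forms (cf.\ \cite{Ma}), and Poon, Salvati
Manni and Sankaran \cite{PSS} used this to compute $\kappa(\calX_g^n)$ for
all $g\geq2$. The variety $\calX_1^n$ is birational to $\calM_{1,n+1}$,
which is treated in \cite{BF}. By these results $\kappa(\calX_g^n)=-\infty$
if and only if $g\leq5$ and $n\leq n_g$, where $n_g$ is given by
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
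\hline $g$ & $1$ & $2$ & $3$ & $4$ & $5$\\
\hline $n_g$ & $9$ & $6$ & $4$ & $2$ & $1$\\
\hline
\end{tabular}
\end{center}
The question remains whether all Kuga varieties in this range are
unirational. For $g\leq3$ this follows from linear systems of curves on
rational surfaces, as we recall in Section~\ref{sec:other}. Verra \cite{Ve}
proved that $\calX_4^1$ is unirational, and Farkas and Verra \cite{FV}
proved the same for $\calX_5^1$. This leaves the $18$-dimensional variety
$\calX_4^2$, for which the question was, to our knowledge, open. We shall
prove that $\calX_4^2$ is unirational (Theorem~\ref{thm:main}) and so
complete the classification (Theorem~\ref{thm:class}).

Let $\calR_5$ be the moduli space of connected \'etale double covers
$\wt C\to C$ of curves of genus $5$. It is irreducible of dimension $12$ and
finite over $\calM_5$, and the Prym map
$$
  \calR_5\longrightarrow\calA_4
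$$
is dominant (see \cite{Be1}). The space $\calR_5$ is unirational by
\cite{ILS} and \cite{Ve}. The idea of parametrizing a universal abelian
variety by marked points on $\wt C$ and the Abel--Prym map is taken from
\cite{Ve} and \cite{FV}. On a fixed curve $\wt C$ one would need eight
points to fill out the square of the Prym variety. We give a rational
parametrization of covers with six marked points, and we obtain the two
missing parameters by moving the cover in a fibre of the Prym map.

\section{Double covers of curves of genus five}

We begin with a double cover of an intersection of three quadrics in
$\PP^9$. Let $E=\CC^4$ with the standard symplectic form
$\langle\ ,\ \rangle$, and let $W\subset\Lambda^2E$ be the $5$-dimensional
kernel of this form. The wedge product defines a nondegenerate symmetric
form $(\ ,\ )$ on $W$. For $0\neq\psi\in E$ the map $u\mapsto\psi\wedge u$
identifies $\psi^\perp/\CC\psi$ with an isotropic plane $P_\psi\subset W$.
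It is classical that $[\psi]\mapsto P_\psi$ is an isomorphism from $\PP(E)$
onto the variety of isotropic planes in $W$. The plane $P_\psi$ carries the
area form
$$
  \omega_\psi(\psi\wedge u,\psi\wedge v)=\langle u,v\rangle,
  \qquad\text{and}\qquad \omega_{s\psi}=s^{-2}\omega_\psi
  \quad(s\in\CC^*).
$$
Let
$$
  V=\{[a,b]\in\PP(W\oplus W):\ (a,a)=(a,b)=(b,b)=0\}\subset\PP^9,
$$
and let $V^\circ$ be the open set on which $a$ and $b$ are linearly
independent. There the three equations have independent differentials, so
$V^\circ$ is smooth of dimension $6$. The complement $V\setminus V^\circ$ is
the product of $\PP^1$ and a quadric threefold, and has dimension $4$. Put
$$
  Y=\{(\psi,a,b):\ 0\neq\psi\in E,\quad a,b\in P_\psi,\quad
  \omega_\psi(a,b)=1\}.
$$
This is an $\op{SL}(2)$-bundle over $E\setminus\{0\}$, hence irreducible.
The group $\CC^*$ acts on $Y$ by multiplying $\psi$, $a$ and $b$ by the same
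scalar. Locally on the cone over $V^\circ$ we can choose a regular function
$\psi_0$ with $P_{\psi_0}=\CC a+\CC b$. Writing $\psi=s\psi_0$, we see that
$Y$ is given by $s^2=\omega_{\psi_0}(a,b)$, and the right hand side does not
vanish. Therefore
$$
  \wt V:=Y/\CC^*\longrightarrow V^\circ
$$
is an irreducible \'etale double cover.

For a $5$-dimensional subspace $U\subset W\oplus W$ let
$C_U=\PP(U)\cap V$, and let $\wt C_U$ be its preimage in $\wt V$. For
general $U$ the space $\PP(U)$ misses $V\setminus V^\circ$ and meets
$V^\circ$ transversally. Then $C_U$ is a smooth complete intersection of
three quadrics in $\PP^4$, that is, a canonical curve of genus $5$. The
curve $\wt C_U$ is irreducible by Bertini's theorem
\cite[Theorem 3.3.1]{La}, because $\wt V$ is irreducible and the codimension
of $\PP(U)$ is smaller than $\dim V$. We denote by $G\subset\op{Gr}(5,10)$
the dense open set on which these conditions hold and on which the first
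projection $U\to W$ is an isomorphism.

\begin{proposition}\label{prop:dominant}
The morphism $G\to\calR_5$ which sends $U$ to the cover $\wt C_U\to C_U$ is
dominant.
\end{proposition}

\begin{proof}
Since $\calR_5$ is irreducible and finite over $\calM_5$, it is enough to
show that a general net of quadrics in $\PP^4$ defines a curve $C_U$. Choose
an orthonormal basis of $W$ and write $U$ as the image of
$x\mapsto(M_0x,M_1x)$, where $M_0$ and $M_1$ are $5\times5$ matrices. Put
$M(t)=M_0+tM_1$. The quadrics defining $C_U$ are the coefficients of
$$
  M(t)^{T}M(t)=Q_0+tQ_1+t^2Q_2.
$$
Let $\mathcal Q$ be the space of symmetric $5\times5$ matrices whose entries
are polynomials of degree at most $2$ in $t$. The group $\op{GL}(3)$ acts on
$\mathcal Q$ by forming linear combinations of the three coefficients, and
this does not change their span. So it suffices to prove that the map
$$
  (M_0,M_1,h)\longmapsto h\cdot\left(M(t)^TM(t)\right)\in\mathcal Q,
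  \qquad h\in\op{GL}(3),
$$
which is defined for all pairs of matrices, has surjective differential at
one point.

We take $h=1$ and $M(t)=\op{diag}(t-t_1,\dots,t-t_5)$ with distinct $t_i$. A
variation $(m_{ij}(t))$ of $M(t)$, where $\deg m_{ij}\leq1$, changes the
entry $(i,j)$ of $M^TM$ by
$$
  (t-t_i)\,m_{ij}(t)+(t-t_j)\,m_{ji}(t).
$$
For $i\neq j$ this is an arbitrary polynomial of degree at most $2$. For
$i=j$ it is an arbitrary such polynomial vanishing at $t_i$. These
variations therefore fill out the kernel of
$$
  e:\mathcal Q\to\CC^5,\qquad e(Q)=(Q_{ii}(t_i))_{i=1,\dots,5}.
$$
The variations of $h$ give all matrices $c_0(t)Q_0+c_1(t)Q_1+c_2(t)Q_2$ with
$\deg c_k\leq2$. At our point $Q_0=\op{diag}(t_i^2)$,
$Q_1=\op{diag}(-2t_i)$ and $Q_2=1$. Hence $e$ maps such a matrix to
$(f(t_1),\dots,f(t_5))$, where
$$
  f(t)=t^2c_0(t)-2tc_1(t)+c_2(t).
$$
Every polynomial of degree at most $4$ has this form, so we obtain all of
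$\CC^5$.
\end{proof}

\begin{remark}
The determinant of $M(t)^TM(t)$ is a square, so the conic
$t\mapsto M(t)^TM(t)$ in the net is everywhere tangent to the discriminant
quintic. The relation between points of order two on a curve of genus $5$
and theta characteristics on this quintic is classical, see \cite{Be2} and
\cite{Do}. We shall not need it.
\end{remark}

\section{Six points on the double cover}

Let $\wt\calC\to G$ be the family of the curves $\wt C_U$, and let
$$
  Z=\{(U,p_1,\dots,p_6):\ U\in G,\ p_i\in\wt C_U\}
$$
be its sixth fibre power. It is smooth and irreducible of dimension
$25+6=31$.

\begin{theorem}\label{thm:six}
The variety $Z\times\CC$ is rational. In particular $Z$ is unirational.
\end{theorem}

\begin{proof}
Consider the variety
$$
  Y_6=\Big\{(\psi_i,a_i,b_i)_{i=1,\dots,6}\in Y^6:\
  \sum a_i=\sum b_i=0,\ \text{ the $a_i$ span } W\Big\}.
$$
We first map a $\CC^*$-bundle over an open subset of $Z$ to $Y_6$. The curve
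$C_U$ is irreducible and spans $\PP(U)$. So on a dense open set
$Z^\circ\subset Z$ any five of the images of $p_1,\dots,p_6$ span $\PP(U)$.
Six vectors in $U$ representing these images satisfy a unique linear
relation, and all its coefficients are nonzero. We can therefore choose
representatives $(\psi_i,a_i,b_i)\in Y$ of the points $p_i$ with
$$
  \sum_{i=1}^6(a_i,b_i)=0,
$$
and they are unique up to a common scalar. The $a_i$ span $W$ because
$U\to W$ is an isomorphism. These choices form a $\CC^*$-bundle
$\widehat Z\to Z^\circ$, which comes with a morphism
$\widehat Z\to Y_6$. This morphism is injective, since $U$ is the span of
the vectors $(a_i,b_i)$. As $\widehat Z$ is birational to $Z\times\CC$ and
has dimension $32$, it remains to show that $Y_6$ is irreducible and
rational of dimension $32$.

We solve the equations of $Y_6$ for the $\psi_i$, the $a_i$ and the $b_i$ in
turn. Let $B_1\subset(E\setminus\{0\})^6$ be the open set on which
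$\sum P_{\psi_i}=W$. Over $B_1$ the tuples $(a_i)\in\bigoplus P_{\psi_i}$
with $\sum a_i=0$ form a vector bundle of rank $12-5=7$. Let $B_2$ be the
open subset of this bundle on which the $a_i$ are all nonzero and span $W$.
The variety $Y_6$ maps to $B_2$. In particular $B_2$ is not empty, and it is
rational of dimension $24+7=31$.

For a point of $B_2$ consider the linear map
$$
  \beta:\bigoplus_{i=1}^6P_{\psi_i}\longrightarrow W\oplus\CC^6,\qquad
  (b_i)\longmapsto\Big(\sum b_i;\ \omega_{\psi_1}(a_1,b_1),\dots,
  \omega_{\psi_6}(a_6,b_6)\Big).
$$
The fibre of $Y_6$ over this point is $\beta^{-1}(0;1,\dots,1)$. Since
$a_i\neq0$, the equation $\omega_{\psi_i}(a_i,b_i)=0$ means that
$b_i=c_ia_i$ for a scalar $c_i$. The kernel of $\beta$ is thus the space of
relations $\sum c_ia_i=0$. It has dimension $1$, as the six vectors $a_i$
span $W$. Hence $\beta$ has rank $11$ and is surjective. It follows that
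$Y_6\to B_2$ is a Zariski locally trivial bundle of affine lines, which
proves the theorem.
\end{proof}

\section{The square of the universal abelian fourfold}

Let $\iota$ be the covering involution of $\wt C_U$ and let $A_U$ be the
Prym variety. We recall the following facts from \cite{Mu}. The kernel of
the norm map $\op{Jac}(\wt C_U)\to\op{Jac}(C_U)$ has two components, and
$A_U$ is the one containing the origin. It is a principally polarized
abelian fourfold. Its cotangent space is the space $H^0(C_U,K\otimes\eta)$
of anti-invariant differentials on $\wt C_U$, where $\eta$ is the point of
order two defining the cover. We shall use the Abel--Prym map in the form
$$
  \varphi:\wt C_U\longrightarrow A_U,\qquad \varphi(p)=2(p-\iota p),
$$
which needs no base point and is defined in families.

An anti-invariant differential $\alpha$, viewed as a form on $A_U$, pulls
back under $\varphi$ to $4\alpha$. The system $|K\otimes\eta|$ has no base
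points, because a base point $x$ would give $\eta\cong\mathcal O(y-x)$ for
some $y\neq x$, and $C_U$ would be hyperelliptic. Hence $\varphi$ is an
immersion, and the lines
$$
  \ell(p)=d\varphi(T_p\wt C_U)\subset\op{Lie}(A_U),\qquad p\in\wt C_U,
$$
span $\op{Lie}(A_U)$.

\begin{theorem}\label{thm:main}
There are integers $m_1,\dots,m_6\in\{1,2\}$ such that the morphism
$$
  \Phi:Z\longrightarrow\calX_4^2,\qquad
  (U,p_1,\dots,p_6)\longmapsto
  \Big(A_U,\ \sum_{i=1}^3m_i\varphi(p_i),\ \sum_{i=4}^6m_i\varphi(p_i)\Big)
$$
is dominant. In particular $\calX_4^2$ is unirational.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:dominant} and the dominance of the Prym map we can
choose $U\in G$ with the following properties. The curve $C_U$ has no
automorphisms, the only automorphisms of $A_U$ are $\pm1$, and the maps
$G\to\calR_5$ and $\calR_5\to\calA_4$ are submersions at $U$ and at its
image respectively. Near this image the fibre of the Prym map is a smooth
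surface. A local analytic section of $G\to\calR_5$ lifts it to a
two-dimensional polydisc $S\subset G$ centred at $U$. Over $S$ the family of
Prym varieties is trivial, with fibre $A=A_U$. The Abel--Prym maps therefore
combine to a holomorphic map
$$
  \varphi:\wt\calC|_S\longrightarrow A.
$$
Write $L=\op{Lie}(A)$ and $T=T_US$. Given $\xi\in T$ and $p\in\wt C_U$, lift
$\xi$ to a tangent vector of $\wt\calC|_S$ at $p$ and apply $d\varphi$. This
gives a vector
$$
  \nu_\xi(p)\in L/\ell(p)
$$
which does not depend on the lift and is linear in $\xi$.

We claim that
\begin{equation}\label{eq:inj}
  \nu_\xi(p)=0\ \text{ for all } p\in\wt C_U
  \quad\Longrightarrow\quad \xi=0.
\end{equation}
Indeed, suppose that $\nu_\xi$ vanishes. As $\varphi$ is an immersion on
$\wt C_U$, at every point $p$ there is then exactly one lift of $\xi$ in the
kernel of $d\varphi$. These lifts form a holomorphic vector field along
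$\wt C_U$. It is invariant under $\iota$, by uniqueness and because
$\varphi\circ\iota=-\varphi$. So it descends to a lift of $\xi$ along $C_U$,
and the Kodaira--Spencer class of $\xi$ in $H^1(C_U,T_{C_U})$ is zero. This
space is the tangent space of $\calR_5$, and $S\to\calR_5$ is an immersion.
This proves (\ref{eq:inj}).

Now let $\mathbf p=(p_1,p_2,p_3)$ be any triple of points of $\wt C_U$ such
that the lines $\ell(p_i)$ span a hyperplane $H_{\mathbf p}\subset L$.
Choose a linear form $\alpha_{\mathbf p}$ on $L$ with kernel
$H_{\mathbf p}$. For $\mathbf m\in\{1,2\}^3$ we define a linear form on $T$
by
$$
  f_{\mathbf p,\mathbf m}(\xi)=\sum_{i=1}^3m_i\,
  \alpha_{\mathbf p}(\nu_\xi(p_i)).
$$
These forms span $T^*$. To see this, suppose that they all vanish at $\xi$.
Subtracting the forms for $\mathbf m=(2,1,1)$ and $\mathbf m=(1,1,1)$, we
find that $\alpha_{\mathbf p}(\nu_\xi(p_1))=0$ for every triple $\mathbf p$.
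Given any point $p$, choose $q_1,q_2,q_3$ such that $\ell(p)$ and the lines
$\ell(q_j)$ span $L$. The three hyperplanes belonging to the triples
$(p,q_j,q_k)$, $j<k$, intersect in $\ell(p)$. Hence $\nu_\xi(p)=0$, and
$\xi=0$ by (\ref{eq:inj}).

We can therefore choose $\mathbf p=(p_1,p_2,p_3)$ and
$\mathbf p'=(p_4,p_5,p_6)$, together with $\mathbf m=(m_1,m_2,m_3)$ and
$\mathbf m'=(m_4,m_5,m_6)$, such that $f_{\mathbf p,\mathbf m}$ and
$f_{\mathbf p',\mathbf m'}$ are a basis of $T^*$. We define $\Phi$ with
these $m_i$ and put $z=(U,p_1,\dots,p_6)$. Over $S$ the two sums in the
definition of $\Phi$ give a map $Z|_S\to A\times A$. Its differential at $z$
sends the directions in which only the points $p_i$ move onto
$H_{\mathbf p}\oplus H_{\mathbf p'}$. The induced map
$$
  T\longrightarrow L/H_{\mathbf p}\oplus L/H_{\mathbf p'}\cong\CC^2
$$
is $(f_{\mathbf p,\mathbf m},f_{\mathbf p',\mathbf m'})$, which is an
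isomorphism. So this differential maps onto $L\oplus L$.

Finally, choosing a symplectic basis of the period lattice, we lift $\Phi$
near $z$ to a holomorphic map to $\HH_4\times\CC^8$. Its composition with
the projection to $\HH_4$ is a submersion at $z$ by the choice of $U$. We
have just seen that the image of its differential contains the tangent space
of the fibre $\CC^8$. The lift is therefore a submersion at $z$, and $\Phi$
is dominant. The last assertion follows from Theorem~\ref{thm:six}.
\end{proof}

\begin{remark}
The exponent $2$ cannot be increased, and the reason is the Schottky form
(cf.\ \cite{PSS}). This is the cusp form $J$ of weight $8$ whose divisor in
$\calA_4$ is the closure of the Jacobian locus \cite{Ig}. The volume element
$d\tau$ of $\HH_4$ transforms with weight $-5$, and that of each factor
$\CC^4$ with weight $-1$. Hence $J(\tau)\,d\tau\wedge dz$ is a holomorphic
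form of top degree on the smooth locus of $\calX_4^3$. It is square
integrable, so it extends to every smooth projective model.
\end{remark}

\begin{remark}
The varieties $\wt V$, $G$, $Z$ and $Y_6$ are defined over $\QQ$, as are the
maps between them, and the proof of Theorem~\ref{thm:six} shows that $Y_6$
is rational over $\QQ$. A rational point of $Z$ gives a double cover over
$\QQ$ with six rational points. Consequently the triples $(A,x,y)$, with $A$
a principally polarized abelian fourfold over $\QQ$ and $x,y\in A(\QQ)$, are
Zariski dense in $\calX_4^2$. For such questions on $\calA_g$ itself see
\cite{LS}.
\end{remark}

\section{The other genera}\label{sec:other}

Together with the results quoted in the introduction,
Theorem~\ref{thm:main} gives the complete list of unirational Kuga
varieties.

\begin{theorem}\label{thm:class}
For $g,n\geq1$ the following are equivalent:
\begin{enumerate}
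\item[\rm(i)] $\calX_g^n$ is unirational;
\item[\rm(ii)] $\kappa(\calX_g^n)=-\infty$;
\item[\rm(iii)] $g\leq5$ and $n\leq n_g$, where
$(n_1,\dots,n_5)=(9,6,4,2,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by \cite{PSS} for $g\geq2$
and by \cite{BF} for $g=1$. Since $\calX_g^{n+1}$ dominates $\calX_g^n$, it
remains to see that $\calX_g^{n_g}$ is unirational. For $g=5$ this is the
theorem of Farkas and Verra \cite{FV}, and for $g=4$ it is
Theorem~\ref{thm:main}.

For $g\leq3$ the argument is standard. Take a very ample linear system of
dimension $r$ on a rational surface $\Sigma$. For $k\leq r$ its smooth
members $C$ with $k$ marked points $p_1,\dots,p_k$ form a variety which is
birational to a projective bundle over $\Sigma^k$, and hence rational. We
apply this three times.

For $g=1$ we take plane cubics, with $r=k=9$. If $H$ is the class of a line,
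the nine points $3p_i-H$ of $\op{Jac}(C)$ give a dominant map to
$\calX_1^9$.

For $g=2$ we take curves of bidegree $(2,3)$ on $\PP^1\times\PP^1$, with
$r=11$ and $k=10$. The two rulings cut out $K_C$ and a line bundle $N$ of
degree $3$, and a general pair $(C,N)$ occurs in this way. The five points
$p_{2i-1}+p_{2i}-K_C$ and the point $2N-3K_C$ give a dominant map to
$\calX_2^6$.

For $g=3$ we take plane quartics, with $r=14$ and $k=12$. The four points
$4(p_{3i-2}+p_{3i-1}+p_{3i})-3K_C$ give a dominant map to $\calX_3^4$.
\end{proof}

\begin{thebibliography}{PSS}

\bibitem[Be1]{Be1} A.~Beauville,
Prym varieties and the Schottky problem. Invent. Math. {\bf 41} (1977),
149--196.

\bibitem[Be2]{Be2} A.~Beauville,
Vari\'et\'es de Prym et jacobiennes interm\'ediaires. Ann. Sci. \'Ecole
Norm. Sup. {\bf 10} (1977), 309--391.

\bibitem[BF]{BF} G.~Bini, C.~Fontanari,
Moduli of curves and spin structures via algebraic geometry. Trans. Amer.
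Math. Soc. {\bf 358} (2006), 3207--3217.

\bibitem[Do]{Do} R.~Donagi,
The fibers of the Prym map. Curves, Jacobians, and abelian varieties,
55--125, Contemp. Math. {\bf 136}, Amer. Math. Soc., 1992.

\bibitem[FV]{FV} G.~Farkas, A.~Verra,
The universal abelian variety over $\calA_5$. Ann. Sci. \'Ecole Norm. Sup.
{\bf 49} (2016), 521--542.

\bibitem[Ig]{Ig} J.-I.~Igusa,
On the irreducibility of Schottky's divisor. J. Fac. Sci. Univ. Tokyo Sect.
IA Math. {\bf 28} (1981), 531--545.

\bibitem[ILS]{ILS} E.~Izadi, M.~Lo Giudice, G.~K.~Sankaran,
The moduli space of \'etale double covers of genus $5$ curves is
unirational. Pacific J. Math. {\bf 239} (2009), 39--52.

\bibitem[La]{La} R.~Lazarsfeld,
Positivity in algebraic geometry I. Springer, Berlin, 2004.

\bibitem[LS]{LS} D.~Loughran, G.~K.~Sankaran,
Rationality and arithmetic of the moduli of abelian varieties.
arXiv:2310.01244.

\bibitem[Ma]{Ma} S.~Ma,
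Universal abelian variety and Siegel modular forms. arXiv preprint.

\bibitem[Mu]{Mu} D.~Mumford,
Prym varieties I. Contributions to analysis, 325--350, Academic Press,
New York, 1974.

\bibitem[PSS]{PSS} F.~Poon, R.~Salvati Manni, G.~K.~Sankaran,
Slopes of Siegel cusp forms and geometry of compactified Kuga varieties.
arXiv preprint, 2021.

\bibitem[Ve]{Ve} A.~Verra,
On the universal principally polarized abelian variety of dimension $4$.
Curves and abelian varieties, 253--274, Contemp. Math. {\bf 465}, Amer.
Math. Soc., 2008.

\end{thebibliography}

\end{document}
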